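\documentclass{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\form}[1]{\lceil #1\rceil}
\newcommand{\Oa}{\mathcal O}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Scat}{\mathcal S}
\newcommand{\Gtf}{\mathcal G^{\mathtt{tf}}}
\newcommand{\Qu}{\mathsf{Qu}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Abs}{\mathsf{Abs}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\Pat}{\mathsf{Pat}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\pole}{{\bot\!\!\!\bot}}
\newcommand{\guard}{\hookrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\ok}{\checkmark}

\begin{document}

\title{Game semantics for higher-order logic with equality}
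\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{game semantics; higher-order logic; equality; classical logic;
lambda-mu-calculus; full completeness; type isomorphisms}

\begin{abstract}
We build a game model of higher-order classical logic with equality, modulo
any set of equational axioms on individuals. The model is equivalent to the
syntactic category of the Church style lambda-mu-calculus. This extends
Laurent's completeness theorem for first-order logic.

We deduce the type isomorphisms of these systems. In particular, Laurent's
conjecture on second-order isomorphisms is true for monadic logic and false
otherwise, and one further equation scheme repairs it.
\end{abstract}

\maketitle

\section*{Introduction}

Laurent calls a model \emph{equivalence complete} when it is equivalent, as a
category, to the syntax. All its morphisms then come from proofs, different
proofs remain different, and all its objects come from formulas up to
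isomorphism. The main theorem of~\cite{Lau10} gives such a model for
first-order classical logic. It is a game model in the style of Hyland and
Ong~\cite{HO00}, where moves carry first-order terms and where
\emph{$\mu$-pointers} link equal atoms.

That theorem concerns a free first-order language without equality. The last
section of~\cite{Lau10} asks for a treatment of equality and of equational
axioms, and for an equivalence complete model of full second-order logic. It
also conjectures a list of equations for second-order type isomorphisms. The
difficulty is that the arena no longer stays fixed during a play: an equation
can become true, and an atom can become a compound formula.

\medskip

We solve these problems at all finite orders. Our main result
(Theorem~\ref{thmcomp}) is that \emph{total finite strategies form an
equivalence complete model of classical logic with quantification over any
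set of simple types, with or without equality, and modulo any set of
equations between individuals}. No confluence, termination or decidability is
asked of these equations. The theorem of~\cite{Lau10} is the case of a free
first-order language, without equality or disjunction.

The model treats quantified variables and equations in the same way. Opponent
introduces fresh variables and assumes equations. Player supplies witnesses
and has to satisfy equations. If a witness turns an atom into a compound
formula, Player's move goes on inside that formula until it reaches atoms
again. The following table situates the result.
\begin{center}\small
\begin{tabular}{|l|c|l|c|}
\hline
system & equality, axioms & model & isomorphisms\\
\hline\hline
system F \cite{Hug97,Hug08} & no & fully complete & \cite{DC95}\\
propositional second-order $\lambda\mu$ \cite{dL08} & no & not complete & \cite{dL08}\\
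first-order $\lambda\mu$ \cite{Lau10} & no & equivalence complete & \cite{Lau10}\\
\hline
$\lambda\mu$ of any order (this paper) & yes & equivalence complete & Section~\ref{secisos}\\
\hline
\end{tabular}
\end{center}

\medskip

We then characterize the type isomorphisms of all these systems
(Corollary~\ref{corisos}). The conjecture of~\cite{Lau10} misses one
phenomenon: the arguments of a quantified predicate can be permuted. For
instance
\[
\forall x\forall y\forall X\,(Xxy\to Xxx)
\quad\text{and}\quad
\forall x\forall y\forall X\,(Xyx\to Xxx)
\]
are isomorphic. We prove that nothing else is missing
(Corollary~\ref{corconj}). For full higher-order logic with equality and
arbitrary axioms, three schemes have to be added to the usual equations
(Theorem~\ref{thmelem}). We also obtain the isomorphisms of system
F$_\omega$.

\medskip\noindent\emph{Related works.}
Moves which import types and continue inside them are due to
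Hughes~\cite{Hug97,Hug08}, who proved full completeness for system~F. De
Lataillade~\cite{dL08} found the isomorphisms of the propositional
second-order $\lambda\mu$-calculus with a model which is not complete.
Churchill, Laird and McCusker~\cite{CLM13} have a full completeness theorem
with first-order equality, for a different logic whose proofs denote
history-sensitive strategies.

Several of our tools are borrowed. Our attacks and Lemma~\ref{lemmatch} are
the $\lambda\mu$-calculus form of the ultimate patterns of Lassen and
Levy~\cite{LL08}, who use them for bisimulation in a polymorphic calculus.
Running strategies as an abstract machine goes back
to~\cite{Coq95,DHR96}. Working up to a congruence on formulas is deduction
modulo~\cite{DHK03}, and our connective for equality is taken from Krivine's
realizability~\cite{Kri11}. The reduction of type isomorphisms to
isomorphisms of forests is Laurent's method~\cite{Lau05}. We carry it out by
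descending through both halves of an isomorphism together, as
Altenkirch~\cite{Alt26} does for simple types. Hereditary permutations are
due to Dezani-Ciancaglini~\cite{Dez76}.

\section{Notations and used languages}

\subsection{Higher-order logic}

\emph{Sorts} are given by $s::=\iota\mid o\mid s\Rightarrow s$. A sort
$s_1\Rightarrow\dots\Rightarrow s_n\Rightarrow b$, with $b\in\{\iota,o\}$ and
$n\geq0$, is an \emph{individual sort} if $b=\iota$ and a \emph{predicate
sort} if $b=o$. \emph{Expressions} are simply typed $\lambda$-terms over
these sorts, and \emph{formulas} are expressions of sort $o$. A
\emph{language} consists of:
\begin{itemize}
\item a set of sorted non-logical constants;
\item a set $\Qu$ of sorts, over which one can quantify;
\item a set $\Eq$ of individual sorts, at which equality is available;
\item a set of \emph{axioms}, which are equations between closed expressions
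of individual sorts, such as $\lambda xy.\,x+y=\lambda xy.\,y+x$.
\end{itemize}
The logical constants are $\top$, $\bot$, $\to$, $\wedge$, $\vee$, a
quantifier of sort $(s\Rightarrow o)\Rightarrow o$ for each $s\in\Qu$, and a
\emph{guard} of sort $s\Rightarrow s\Rightarrow o\Rightarrow o$ for each
$s\in\Eq$. The guard is written $(t=u)\guard A$ and means ``$A$, provided
that $t=u$''. The equality predicate is
\[ t\doteq u \;:=\; ((t=u)\guard\bot)\to\bot. \]
The language has \emph{order at most two} if its non-logical constants are
first-order function and relation symbols, $\Eq\subseteq\{\iota\}$, and $\Qu$
consists of $\iota$ and of some sorts
$\iota\Rightarrow\dots\Rightarrow\iota\Rightarrow o$. It is \emph{free} if it
has no axioms and $\Eq\subseteq\{\iota\}$.

A \emph{binder} $\kappa$ is either a declaration $x:s$ with $s\in\Qu$ or an
equation $t=u$ at a sort of $\Eq$. Accordingly $\forall\kappa A$ stands for
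$\forall xA$ or for $(t=u)\guard A$. A \emph{telescope} $\Xi$ is a list of
binders, and a \emph{world} $\Gamma$ is a telescope without free variables.
In proofs we also extend worlds with auxiliary variables of arbitrary sorts.

The relation $\equiv_\Gamma$ is the least equivalence on expressions over
$\Gamma$ which contains $\beta\eta$ and all the pairs $(r[t/z],r[u/z])$,
where $t=u$ is an axiom or an equation of $\Gamma$. It is a congruence. A
\emph{substitution} $\theta$ from $\Gamma$ to $\Gamma'$ sends the variables
of $\Gamma$ to expressions over $\Gamma'$, in such a way that
$t\theta\equiv_{\Gamma'}u\theta$ for each equation $t=u$ of $\Gamma$. It
preserves $\equiv$. Substitutions are composed from left to right, and they
fix the names we do not mention.

\begin{lem}[Heads]\label{lemheads}
Let $h\vec t$ and $h'\vec u$ be formulas, where $h$ and $h'$ are variables or
constants. Then $h\vec t\equiv_\Gamma h'\vec u$ if and only if $h=h'$ and
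$\vec t\equiv_\Gamma\vec u$.
\end{lem}

\begin{proof}
Every formula has a $\beta\eta$-normal form of this shape, so it suffices to
look at the generating pairs. For $\beta\eta$ we use confluence. For
$(r[t/z],r[u/z])$, let $h\vec r$ be the normal form of $r$. Since $z$ has an
individual sort, $h\neq z$. The two members are thus $h\,\vec r[t/z]$ and
$h\,\vec r[u/z]$.
\end{proof}

From now on an expression is taken up to the congruence of the world where it
occurs. A formula is \emph{atomic} if its head is not a logical constant. By
Lemma~\ref{lemheads}, any other formula has a well defined main connective
and immediate subformulas. The \emph{size} of a formula counts its
connectives and atoms, without looking inside atoms. None of these notions is
affected when the world is extended. A substitution preserves main
connectives, but it may turn an atomic formula into a compound one.

\subsection{Church style $\lambda\mu$-calculus}

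A \emph{context} $\Delta$ is a world together with \emph{hypotheses} $a:A$
($\lambda$-variables) and declarations $\alpha:A$ ($\mu$-variables).
Table~\ref{tabtyp} defines \emph{terms} $M:A$ and \emph{stacks}
$\pi:A^\perp$ (``$\pi$ is a stack for $A$''). Both carry their types. The
terms $N$ put on a stack by the rule for $\to$ are its \emph{arguments}.

A \emph{witness} $e$ for $x:s$ is an expression of sort $s$. The equation
$t=u$ has one witness, written $\ok$, if $t\equiv u$, and none otherwise. A
witness defines a substitution $[e/\kappa]$ from $\Gamma,\kappa$ to $\Gamma$,
which for an equation leaves expressions unchanged. In $\Gamma,\kappa$ the
binder $\kappa$ has the witness $\bar\kappa$, which is $x$ or $\ok$.

\begin{table}
\begin{gather*}
\frac{(a:A)\in\Delta}{\Delta\vdash a:A}\qquad
\frac{\Delta,a:A\vdash M:B}{\Delta\vdash\lambda a.M:A\to B}\qquad
\frac{\Delta\vdash M_1:A_1\quad\Delta\vdash M_2:A_2}
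     {\Delta\vdash\langle M_1,M_2\rangle:A_1\wedge A_2}\\[1ex]
\frac{}{\Delta\vdash\star:\top}\qquad
\frac{\Delta,\kappa\vdash M:A}{\Delta\vdash\Lambda\kappa.M:\forall\kappa A}\qquad
\frac{\Delta\vdash M:A\quad\Delta\vdash\pi:A^\perp}{\Delta\vdash[\pi]M:\bot}\\[1ex]
\frac{\Delta,\alpha:A\vdash M:\bot}{\Delta\vdash\mu\alpha.M:A}\qquad
\frac{\Delta,\alpha:A,\beta:B\vdash M:\bot}{\Delta\vdash\mu(\alpha,\beta).M:A\vee B}\\[2ex]
\frac{(\alpha:A)\in\Delta}{\Delta\vdash\alpha:A^\perp}\qquad
\frac{}{\Delta\vdash\eps:\bot^\perp}\qquad
\frac{\Delta\vdash N:A\quad\Delta\vdash\pi:B^\perp}{\Delta\vdash N\cdot\pi:(A\to B)^\perp}\qquad
\frac{\Delta\vdash\pi:A_i^\perp}{\Delta\vdash i\cdot\pi:(A_1\wedge A_2)^\perp}\\[1ex]
\frac{\Delta\vdash\pi:A^\perp\quad\Delta\vdash\pi':B^\perp}{\Delta\vdash(\pi,\pi'):(A\vee B)^\perp}\qquad
\frac{e\text{ witness for }\kappa\quad\Delta\vdash\pi:A[e/\kappa]^\perp}
     {\Delta\vdash e\cdot\pi:(\forall\kappa A)^\perp}
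\end{gather*}
\caption{Terms and stacks}\label{tabtyp}
\end{table}

Eliminations are abbreviations, with $\alpha$ fresh:
\[
(M)N:=\mu\alpha.[N\cdot\alpha]M,\qquad
\mathrm{pr}_iM:=\mu\alpha.[i\cdot\alpha]M,\qquad
M\{e\}:=\mu\alpha.[e\cdot\alpha]M.
\]
For instance $\lambda k.k\{\ok\}$ proves $t\doteq t$. Equality of terms is
the congruence generated by the well typed instances of Table~\ref{tabeq}. A
substitution $\rho$ between contexts is a substitution of worlds, together
with a term of type $A\rho$ for each $a:A$ and a stack for $A\rho$ for each
$\alpha:A$. It preserves typing and equality.

\begin{table}
\begin{align*}
[N\cdot\pi]\lambda a.M&=[\pi]M[N/a] & \lambda a.(M)a&=M\\
[i\cdot\pi]\langle M_1,M_2\rangle&=[\pi]M_i &
  \langle\mathrm{pr}_1M,\mathrm{pr}_2M\rangle&=M\\
[e\cdot\pi]\Lambda\kappa.M&=[\pi]M[e/\kappa] & \Lambda\kappa.M\{\bar\kappa\}&=M\\
[\pi]\mu\alpha.M&=M[\pi/\alpha] & \mu\alpha.[\alpha]M&=M\\
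[(\pi,\pi')]\mu(\alpha,\beta).M&=M[\pi/\alpha,\pi'/\beta] &
  \mu(\alpha,\beta).[(\alpha,\beta)]M&=M\\
[\pi]M&=M\quad(M:\bot) & \star&=M\quad(M:\top)
\end{align*}
\caption{Equality of terms. On the right, $M$ lives outside the binder.}
\label{tabeq}
\end{table}

This is Parigot's calculus~\cite{Par92} with Selinger's
disjunction~\cite{Sel01} and its usual $\beta\eta\mu\rho\theta$ theory, as
in~\cite{Lau10,dL08}. Stacks are a notational device. The usual equations
follow at once from Table~\ref{tabeq}; for example
$(\mu\alpha.M)N=\mu\beta.M[N\cdot\beta/\alpha]$ and
$[N\cdot\beta]L=[\beta](L)N$. Conversely, read $[\eps]M$ as $M$,
$[N\cdot\pi]M$ as $[\pi](M)N$, similarly for $i$ and $e$, and
$[(\pi,\pi')]M$ as $[\pi']\mu\beta.[\pi]\mu\alpha.[\alpha,\beta]M$. An
induction on $\pi$ derives the equation for $[\pi]\mu\alpha.M$ from the usual
$\mu$-equations, and the other lines follow.

\subsection{The syntactic category}

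A \emph{position} is a context whose $\mu$-variables all have atomic types.
We call these declarations its \emph{atoms}. For a position $P$, the
\emph{syntactic category} $\Scat_P$ has the formulas of $P$ as objects. Its
morphisms from $A$ to $B$ are the terms of type $B$ in $P,a:A$, up to
equality, and composition is substitution. When $P$ is empty these are the
closed proofs of $A\to B$.

A \emph{state} $M\bowtie\pi$ consists of a term of some type $A$ and a stack
for $A$. States are executed by Krivine's machine:
\begin{align*}
\lambda a.M\bowtie N\cdot\pi&\succ M[N/a]\bowtie\pi &
\mu\alpha.M\bowtie\pi&\succ M[\pi/\alpha]\bowtie\eps\\
\langle M_1,M_2\rangle\bowtie i\cdot\pi&\succ M_i\bowtie\pi &
\mu(\alpha,\beta).M\bowtie(\pi,\pi')&\succ M[\pi/\alpha,\pi'/\beta]\bowtie\eps\\
\Lambda\kappa.M\bowtie e\cdot\pi&\succ M[e/\kappa]\bowtie\pi &
[\pi]M\bowtie\eps&\succ M\bowtie\pi
\end{align*}

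\begin{lem}[Execution]\label{lemexec}
Execution is deterministic and commutes with substitutions. If
$M\bowtie\pi\succ M'\bowtie\pi'$ then $[\pi]M=[\pi']M'$. In a position, a
state is irreducible if and only if its term is a $\lambda$-variable.
\end{lem}

\begin{proof}
The first two assertions are read off the rules. In a position, a stack for a
non-atomic formula is not a $\mu$-variable. By Lemma~\ref{lemheads} it starts
with the constructor attached to the main connective. In particular there is
no stack for $\top$, and $\eps$ is the only stack for $\bot$.
\end{proof}

\section{A game model of higher-order logic}

\subsection{Arenas}

\begin{defi}[Arena]
An \emph{arena} over a world $\Gamma$ is a finite list of trees. A
\emph{tree} is a triple $(\Xi,\vec R,\Cc)$, where $\Xi$ is a telescope over
$\Gamma$, $\vec R$ is a list of atomic formulas over $\Gamma,\Xi$ (the
\emph{atomic labels} of the root), and $\Cc$ is an arena over $\Gamma,\Xi$
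(its \emph{sons}).
\end{defi}

The roots of the arena of a formula $A$ will be the ways in which Opponent
can challenge $A$. The finite set $\Oa(A)$ of \emph{generic attacks} on $A$
is defined by induction on the size of $A$, all the introduced names being
fresh:
\begin{align*}
\Oa(R)&=\{\alpha\} &&\text{for $R$ atomic, introducing $\alpha:R$}\\
\Oa(\bot)&=\{\eps\},\qquad\Oa(\top)=\emptyset\\
\Oa(A\to B)&=\{a\cdot p\mid p\in\Oa(B)\} &&\text{introducing $a:A$}\\
\Oa(A_1\wedge A_2)&=\{i\cdot p\mid i\in\{1,2\},\ p\in\Oa(A_i)\}\\
\Oa(A\vee B)&=\{(p,p')\mid p\in\Oa(A),\ p'\in\Oa(B)\}\\
\Oa(\forall\kappa A)&=\{\bar\kappa\cdot p\mid p\in\Oa(A)\} &&\text{introducing $\kappa$}
\end{align*}
Altogether $p$ introduces a telescope $\Xi_p$, a list of atoms with formulas
$\vec R_p$, and a list of hypotheses $H_p$ whose total size is smaller than
the size of $A$. We write $\Delta+p$ for $\Delta$ extended with all of them.
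Then $p$ is a stack for $A$ in $\Delta+p$, and $P+p$ is a position if $P$ is.

The arena $\sem A$ has one tree $(\Xi_p,\vec R_p,\sem{H_p})$ for each
$p\in\Oa(A)$. Here the arena of a list of hypotheses is the concatenation of
the arenas of their formulas. Thus $\wedge$ is concatenation of arenas,
$\vee$ merges roots in pairs, $\sem{A\to B}$ grafts $\sem A$ on each root of
$\sem B$, and $\forall\kappa$ pushes $\kappa$ on each root.

Conversely an arena $\Ac$ has a \emph{canonical formula} $\form\Ac$. It is
the conjunction, over the trees $(\Xi,\vec R,\Cc)$ of $\Ac$, of the formulas
$\forall\Xi\,(\form\Cc\to R_1\vee\dots\vee R_k)$. Empty conjunctions and
disjunctions are $\top$ and $\bot$. We have $\sem{\form\Ac}=\Ac$.

\begin{lem}[Matching]\label{lemmatch}
Let $\rho$ be a substitution from $\Delta$ to a position $Q$, let $A$ be a
formula of $\Delta$, and let $\pi$ be a stack for $A\rho$ in $Q$. There are a
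unique $p\in\Oa(A)$ and a unique extension $\rho'$ of $\rho$ to $\Delta+p$
such that $\pi=p\rho'$.
\end{lem}

\begin{proof}
We use induction on the size of $A$. If $A$ is atomic then $p=\alpha$ and
$\alpha\rho'=\pi$. Otherwise $A\rho$ has the same main connective as $A$, and
$\pi$ starts with the corresponding constructor. This determines the first
constructor of $p$, and the value of $\rho'$ on the name it introduces, if
any. When $A$ is $(t=u)\guard B$, the presence of $\ok$ in $\pi$ means that
$t\rho\equiv u\rho$, so that $\rho$ is a substitution from $\Delta,t=u$. The
induction hypothesis applies to the rest of $\pi$.
\end{proof}

\subsection{Views and strategies}

An \emph{attack} on $A$ in a position is built by the rules for stacks,
except that the rule for $\to$ leaves an empty \emph{slot} $\bullet$ in place
of the argument. Each slot has a formula. Every stack can be written uniquely
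as $w[\vec N]$, the attack $w$ with its slots filled by the terms $\vec N$.

\begin{defi}[View]
A \emph{view} on $A$ in $P$ is a finite alternating sequence of moves, which
starts with Opponent. At the beginning the current position is $P$, and there
is one open slot, with formula $A$. Let $Q$ be the current position.
\begin{itemize}
\item An Opponent move consists of an open slot, with formula $B$, and of
some $p\in\Oa(B)$. The position becomes $Q+p$.
\item A Player move $(a,w)$ consists of a hypothesis $a:B$ of $Q$ and of an
attack $w$ on $B$ in $Q$. The open slots become those of $w$.
\end{itemize}
Views are taken up to renaming of the names introduced by Opponent.
\end{defi}

So $a$ is a justification pointer, and the $\mu$-variables of $w$ are
$\mu$-pointers. On a canonical formula, Opponent chooses a node of the arena
and assumes its telescope. Player chooses a son of an earlier Opponent move
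and instantiates its telescope, making its equations true. For each label
which is still atomic, Player points to an equal label. Inside each other
label, the attack continues.

\begin{defi}[Strategy]
A \emph{strategy} on $A$ in $P$ is a non-empty set of even length views,
closed under even length prefixes, in which each Opponent move has at most
one answer. It is \emph{total} if every Opponent move which extends one of
its views has an answer. It is \emph{finite} if it is a finite set.
\end{defi}

These are innocent strategies, presented by their view functions. We write
$\sigma(p)=(a,w,\vec\sigma)$ when $\sigma$ answers the initial move $p$ by
$(a,w)$, and $\sigma_j$ is the strategy in $P+p$ that it follows afterwards
on the $j$th slot of $w$.

\begin{exa}
On $\forall X\forall x\forall y\,(x\doteq y\to Xx\to Xy)$, Opponent starts
with $X\cdot x\cdot y\cdot h\cdot a\cdot\alpha$. Player cannot yet play
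$(a,\alpha)$, because $Xx\not\equiv Xy$. Player can play
$(h,\bullet\cdot\eps)$, whose slot is $(x=y)\guard\bot$. Opponent has to
reply $\ok\cdot\eps$, which adds $x=y$ to the world, and now $(a,\alpha)$ is
legal. This is a total finite strategy.

In a position with $a:\forall X(X\to X)$ and $\alpha:Y$, Player can play $a$
with the attack $(Y\to Y)\cdot\bullet\cdot\bullet\cdot\alpha$. The second
slot and the $\mu$-pointer belong to the formula substituted for $X$.
\end{exa}

\subsection{Interaction}

Strategies interact by exchanging attacks. We fix a position $Q$, which
records the visible part of the play, and we define three notions by mutual
induction.
\begin{itemize}
\item A \emph{port} is either a hypothesis of $Q$ (a \emph{visible} port,
with the formula of that hypothesis) or a pair $(\sigma,\rho)$. Here $\sigma$
is a strategy on some $B$ in some position $Q'$, $\rho$ is an environment
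from $Q'$ to $Q$, and the formula of the port is $B\rho$.
\item A \emph{message} is an attack in $Q$ whose slots are filled by ports
with the right formulas.
\item An \emph{environment} is defined like a substitution, with ports and
messages in place of terms and stacks.
\end{itemize}
Lemma~\ref{lemmatch} holds for messages, with the same proof. So a message
sent to $(\sigma,\rho)$ is uniquely of the form $p\rho'$. The strategy
$\sigma$ only sees the generic move $p$, and $\rho'$ stores the remainder. If
$\sigma(p)=(a,w,\vec\sigma)$, the interaction makes the step
\[
(\sigma,\rho)\bowtie p\rho'\;\rightsquigarrow\;
a\rho'\bowtie (w\rho')[(\sigma_1,\rho'),\dots,(\sigma_n,\rho')].
\]
In $w\rho'$ the witnesses are instantiated, and each $\mu$-pointer is
replaced by the message stored at its target. If $\sigma(p)$ is undefined,
the interaction is blocked.

Hiding these steps gives a strategy $\Str(k)$ on the formula of any port $k$.
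A generic attack $p$ is a message over $Q+p$. If $k\bowtie p$ reaches
$h\bowtie w[\vec k]$ with $h$ visible, we put
$\Str(k)(p)=(h,w,\Str(\vec k))$. Otherwise $\Str(k)$ does not answer $p$.
This determines the views of $\Str(k)$ by induction on their length.

\begin{defi}[Composition]
A strategy \emph{from $A$ to $B$} over $P$ is a strategy on $B$ in $P,a:A$.
The identity of $A$ is $\Str(a)$. The composite of $\sigma$ from $A$ to $B$
and of $\tau$ from $B$ to $C$ is
\[ \sigma\mathbin;\tau=\Str\bigl(\tau,\ b\mapsto(\sigma,\id)\bigr), \]
where $b:B$ is the hypothesis of $\tau$ and the visible position is $P,a:A$.
\end{defi}

We let $\Gtf_P$ have the arenas over the world of $P$ as objects, and the
total finite strategies from $\form\Ac$ to $\form\Bc$ as morphisms from $\Ac$
to $\Bc$. That this is a category is part of Theorem~\ref{thmcomp}. Arbitrary
strategies also form a category (Appendix~\ref{appcat}).

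\subsection{Interpretation of the $\lambda\mu$-calculus}

The \emph{terminating} states of positions are defined inductively. A state
which reduces to a terminating state is terminating. The state
$a\bowtie w[\vec N]$ of $Q$ is terminating if, for every $j$ and every
generic attack $p$ on the type of $N_j$, the state $N_j\bowtie p$ of $Q+p$ is
terminating.

\begin{prop}[Termination]\label{propterm}
Every state of a position is terminating.
\end{prop}

The proof is in Appendix~\ref{appterm}. We can therefore define two notions
by mutual recursion. The \emph{outcome} of a state which reduces to
$a\bowtie w[\vec N]$ is $(a,w,\sem{\vec N})$. The strategy $\sem M$ of a term
sends $p$ to the outcome of $M\bowtie p$. It is total, and it is finite since
Opponent always has finitely many moves.

\begin{prop}[Soundness]\label{propsound}
If $M=N$ in a position then $\sem M=\sem N$.
\end{prop}

The proof is in Appendix~\ref{appsound}. We now go from strategies back to
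terms.

\begin{lem}[Abstraction]\label{lemabs}
Let $A$ be a formula of $\Delta$. With each family $(c_p)_{p\in\Oa(A)}$ of
terms $\Delta+p\vdash c_p:\bot$ one can associate a term
$\Delta\vdash\Abs_A(c_p)_p:A$, compatibly with equality, so that:
\begin{enumerate}
\item $(\Abs_A(c_p)_p)\rho\bowtie p\rho\succ^*c_p\rho\bowtie\eps$ for every
$p$ and every substitution $\rho$ from $\Delta+p$;
\item $M=\Abs_A([p]M)_p$ for every $\Delta\vdash M:A$.
\end{enumerate}
\end{lem}

\begin{proof}
We put $\Abs_R(c)=\mu\alpha.c$ for $R$ atomic, $\Abs_\bot(c)=c$,
$\Abs_\top()=\star$, and
\begin{align*}
\Abs_{A\to B}(c)&=\lambda a.\Abs_B(c_{a\cdot p})_p\\
\Abs_{A_1\wedge A_2}(c)&=\langle\Abs_{A_1}(c_{1\cdot p})_p,\Abs_{A_2}(c_{2\cdot p})_p\rangle\\
\Abs_{\forall\kappa A}(c)&=\Lambda\kappa.\Abs_A(c_{\bar\kappa\cdot p})_p\\
\Abs_{A\vee B}(c)&=\mu(\alpha,\beta).[\alpha]\Abs_A\bigl([\beta]\Abs_B(c_{(p,p')})_{p'}\bigr)_p.
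\end{align*}
Both properties are proved by induction on $A$, and they are immediate for
atoms, $\bot$ and $\top$.

For (1) and the connectives $\to$, $\wedge$, $\forall$, one step of execution
leads to the induction hypothesis. For $\vee$, two steps substitute $p\rho$
and $p'\rho$ for $\alpha$ and $\beta$, and run $\Abs_A$ against $p\rho$. We
use the hypothesis for $A$, make one more step, and use the hypothesis for
$B$.

For (2) and $\to$, we have $[a\cdot p]M=[p](M)a$. By the induction hypothesis
the right-hand side is $\lambda a.(M)a$, which is $M$. The cases of $\wedge$
and $\forall$ are the same. For $\vee$, we have
$[(p,p')]M=[p']\mu\gamma.[(p,\gamma)]M$, hence
$[\beta]\Abs_B([(p,p')]M)_{p'}=[(p,\beta)]M$. Repeating this for $A$ leaves
$\mu(\alpha,\beta).[(\alpha,\beta)]M$, which is $M$.
\end{proof}

The \emph{canonical term} of a total finite strategy $\sigma$ on $A$ is
defined by induction on the maximal length of its views:
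\[
M_\sigma=\Abs_A(c_p)_p,\qquad\text{where }
c_p=\bigl[w[M_{\sigma_1},\dots,M_{\sigma_n}]\bigr]a
\text{ if }\sigma(p)=(a,w,\vec\sigma).
\]

\begin{prop}[Definability]\label{propdef}
We have $\sem{M_\sigma}=\sigma$ for every total finite strategy $\sigma$, and
$M_{\sem M}=M$ for every term $M$ of a position.
\end{prop}

\begin{proof}
Both are inductions on the maximal length of views. By
Lemma~\ref{lemabs}(1), $M_\sigma\bowtie p$ reduces to
$a\bowtie w[M_{\sigma_1},\dots,M_{\sigma_n}]$, which gives the first
equality. If $M\bowtie p\succ^*a\bowtie w[\vec N]$ then $[p]M=[w[\vec N]]a$
by Lemma~\ref{lemexec}, and $N_j=M_{\sem{N_j}}$ by the induction hypothesis.
Lemma~\ref{lemabs}(2) gives the second equality.
\end{proof}

\begin{prop}[Composition]\label{propcompo}
We have $\Str(a)=\sem a$. If $P,a:A\vdash M:B$ and $P,b:B\vdash N:C$, then
$\sem M\mathbin;\sem N=\sem{N[M/b]}$.
\end{prop}

\begin{proof}
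Consider ports built from total finite strategies. We read them back as terms
by $|h|=h$ and $|(\sigma,\rho)|=M_\sigma|\rho|$, with messages and
environments read back componentwise. By Lemma~\ref{lemabs}(1), a step
$k\bowtie m\rightsquigarrow k'\bowtie m'$ gives a non-empty execution
$|k|\bowtie|m|\succ^+|k'|\bowtie|m'|$. So no interaction is infinite, by
Proposition~\ref{propterm}. None is blocked, by totality. Hence $k\bowtie p$
reaches some $h\bowtie w[\vec k]$ with $h$ visible, and $|k|\bowtie p$
reaches $h\bowtie w[|\vec k|]$. By induction on the maximal length of the
views of $\sem{|k|}$, we get $\Str(k)=\sem{|k|}$.

This applies to $k=a$. It also applies to the port which defines
$\sem M\mathbin;\sem N$, whose read-back is $M_{\sem N}[M_{\sem M}/b]$. This
term is equal to $N[M/b]$ by Proposition~\ref{propdef}, and we conclude by
Proposition~\ref{propsound}.
\end{proof}

It remains to compare objects. A \emph{change of variables} from $\Xi'$ to
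$\Xi$ over $\Gamma$ is an invertible substitution $\theta$ from $\Gamma,\Xi'$
to $\Gamma,\Xi$ which fixes the variables of $\Gamma$. It sends atomic
formulas to atomic formulas, also under further binders, since its inverse
preserves main connectives. It therefore acts on arenas, and
$\sem{A\theta}=\sem A\theta$.

\begin{defi}[Arena isomorphism]
Two arenas over $\Gamma$ are \emph{arena isomorphic} if there is a bijection
between their trees with the following property. For corresponding trees
$(\Xi,\vec R,\Cc)$ and $(\Xi',\vec R',\Cc')$, there is a change of variables
$\theta$ from $\Xi'$ to $\Xi$ such that $\vec R'\theta$ is a permutation of
$\vec R$, and $\Cc$ and $\Cc'\theta$ are arena isomorphic over $\Gamma,\Xi$.
\end{defi}

On the syntactic side, two extensions of a position $P$ are \emph{isomorphic
over $P$} if there are substitutions between them which fix the names of $P$
and are mutually inverse up to equality. For the extensions $a:A$ and $b:B$,
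this is isomorphism in $\Scat_P$.

\begin{lem}[Splitting]\label{lemsplit}
Let $p$ and $p'$ be generic attacks, and let $P'$ be $P$ extended with the
telescope and the atoms of $p$. Then $P+p$ and $P+p'$ are isomorphic over $P$
if and only if there is a change of variables $\theta$ from $\Xi_{p'}$ to
$\Xi_p$ such that $\vec R_{p'}\theta$ is a permutation of $\vec R_p$, and
$H_p$ and $H_{p'}\theta$ are isomorphic over $P'$.
\end{lem}

\begin{proof}
Such a $\theta$ and such a permutation define an invertible substitution from
$P+p'$ to $P',H_{p'}\theta$. Composition with it identifies the isomorphisms
between $H_{p'}\theta$ and $H_p$ over $P'$ with those isomorphisms between
$P+p'$ and $P+p$ which extend $\theta$ and the permutation.

We must see that every isomorphism $\delta$ from $P+p'$ to $P+p$, with
inverse $\delta'$, is of this kind. Its restriction to $\Xi_{p'}$ is a change
of variables $\theta$. If $\alpha:R$ is an atom of $p'$, then
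$\alpha\delta\delta'=\alpha$. Substitution never removes a stack constructor,
so $\alpha\delta$ is a $\mu$-variable, of type $R\theta$. It is not in $P$,
because $\delta'$ fixes the names of $P$. By symmetry $\delta$ is a bijection
between the atoms of $p'$ and those of $p$.
\end{proof}

A \emph{root} of a list of hypotheses $H$ is a pair $(a,p)$ with $a:A$ in $H$
and $p\in\Oa(A)$. The roots of $H$ index the trees of $\sem H$.

\begin{lem}[Isomorphic arenas]\label{lemisoar}
Two lists of hypotheses $H$ and $H'$ whose arenas are arena isomorphic are
isomorphic over $P$.
\end{lem}

\begin{proof}
We use induction on the size of $H$, for all $P$. Let $(a,p)$ and $(b,p')$ be
corresponding roots. The induction hypothesis and Lemma~\ref{lemsplit} give
an isomorphism $\delta$ from $P+p'$ to $P+p$, with inverse $\delta'$. Put
$a\rho=\Abs([p'\delta]b)_p$ and $b\rho'=\Abs([p\delta']a)_{p'}$, where in each
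component the other root and the isomorphism are those determined by the
index. By Lemmas~\ref{lemabs}(1) and~\ref{lemexec},
\[ [p](a\rho\rho')=[p'\delta](b\rho')=[p\delta'\delta]a=[p]a. \]
Thus $a\rho\rho'=a$ by Lemma~\ref{lemabs}(2), and symmetrically
$b\rho'\rho=b$.
\end{proof}

\begin{thm}[Equivalence completeness]\label{thmcomp}
For every language and every position $P$, $\Gtf_P$ is a category, and it is
equivalent to $\Scat_P$. More precisely, for all formulas $A$ and $B$, the
map $M\mapsto\sem M$ is a bijection from $\Scat_P(A,B)$ onto the total finite
strategies from $A$ to $B$, and these bijections preserve identities and
composition.
\end{thm}

\begin{proof}
The map is well defined by Propositions~\ref{propterm} and~\ref{propsound},
and bijective by Proposition~\ref{propdef}. It preserves identities and
composition by Proposition~\ref{propcompo}. Hence total finite strategies
compose and satisfy the laws of a category, and $\Ac\mapsto\form\Ac$,
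$\sigma\mapsto M_\sigma$ is a full and faithful functor from $\Gtf_P$ to
$\Scat_P$. Any formula $A$ has the same arena as $\form{\sem A}$, so the two
are isomorphic by Lemma~\ref{lemisoar}. The functor is therefore an
equivalence, with a quasi-inverse sending $A$ to $\sem A$.
\end{proof}

\section{Related models}

\subsection{First-order restriction}

Take a first-order language with $\Qu=\{\iota\}$, without equality or axioms,
and regard the free variables of~\cite{Lau10} as constants. Telescopes are
lists of variables, and atoms remain atomic under substitution. A Player move
is then a node with a justification pointer, an instantiation, and one
$\mu$-pointer for each label. So our arenas and strategies are the arenas and
view functions of~\cite{Lau10}. If nodes have at most one label, $M_\sigma$
is equal to the canonical normal form attached there to $\sigma$, and so the
two compositions agree on total finite strategies. On these arenas
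Theorem~\ref{thmcomp} is the main theorem of~\cite{Lau10}.

\subsection{Arenas as witnesses}

One could ask Player to instantiate a propositional variable with an arena
rather than with a formula. This would lose faithfulness. For
$a:\forall X\bot$, the terms $a\{\top\}$ and $a\{\top\wedge\top\}$ have
different strategies, so they are not equal. Yet
$\sem\top=\sem{\top\wedge\top}$.

\subsection{Equations between formulas}

The restriction of axioms and guards to individual sorts cannot be dropped.
Under the equation $R=(R\to\bot)$, the term $D=\lambda a.(a)a$ has both types
$R$ and $R\to\bot$, so $(D)D$ has type $\bot$. With this equation as an axiom
we get a closed proof of $\bot$. With equality at sort $o$ we get one of
$(R=(R\to\bot))\guard\bot$. Neither formula has a total strategy, since
Player has no hypothesis to point to after the first move.

\section{Type isomorphisms}\label{secisos}

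\begin{thm}[Game isomorphisms]\label{thmisos}
Two arenas are isomorphic in $\Gtf_P$ if and only if they are arena
isomorphic. Equivalently, $A$ and $B$ are isomorphic in $\Scat_P$ if and only
if $\sem A$ and $\sem B$ are arena isomorphic.
\end{thm}

\begin{proof}
By Theorem~\ref{thmcomp} it suffices to prove the converse of
Lemma~\ref{lemisoar}. We use induction on the size of $H$, for all $P$ and
$H'$. Let $\rho$ be an isomorphism from $P,H$ to $P,H'$, with inverse
$\rho'$.

Take a root $(a,p)$ of $H$, and execute $a\rho\bowtie p$ until it stops in
$b\bowtie\pi$. Applying $\rho'$ gives
$a\rho\rho'\bowtie p\succ^*b\rho'\bowtie\pi\rho'$. Since $a\rho\rho'=a$,
these states have the same outcome as $a\bowtie p$. Therefore $b$ belongs to
$H'$: otherwise it would be fixed by $\rho'$ and different from $a$. By
Lemma~\ref{lemmatch}, $\pi=p'\delta$ for a root $(b,p')$ of $H'$.
Symmetrically, there is a root $(a_1,p_1)$ of $H$ with
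$b\rho'\bowtie p'\succ^*a_1\bowtie p_1\delta'$.

Let $\gamma$ be the substitution from $P,H+p'$ to $P,H+p$ which acts as
$\delta\rho'$ on the names of $p'$. Then
\[
a\rho\rho'\bowtie p\;\succ^*\;b\rho'\bowtie p'\gamma\;\succ^*\;
a_1\bowtie p_1\delta'\gamma .
\]
Comparing with the outcome of $a\bowtie p$, we see that $a_1=a$, and that the
stacks $p_1\delta'\gamma$ and $p$ have the same attack and arguments with the
same strategies. These arguments are equal by Proposition~\ref{propdef}. By
uniqueness in Lemma~\ref{lemmatch}, $p_1=p$ and $\delta'\gamma$ is the
identity.

By symmetry, $(a,p)\mapsto(b,p')$ is a bijection between the roots of $H$ and
those of $H'$. Also by symmetry, $\delta$ followed by the substitution which
acts as $\delta'\rho$ on the names of $p$ is the identity. We apply $\rho'$
to this equality and use $\rho\rho'=\id$, and we find that $\gamma\delta'$ is
the identity.

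So $P,H+p$ and $P,H+p'$ are isomorphic over $P,H$. Lemma~\ref{lemsplit}
provides a change of variables $\theta$ which matches the atomic labels, with
$H_p$ isomorphic to $H_{p'}\theta$. By the induction hypothesis $\sem{H_p}$
and $\sem{H_{p'}}\theta$ are arena isomorphic.
\end{proof}

\begin{table}
\begin{align*}
A\wedge(B\wedge C)&=(A\wedge B)\wedge C & A\vee(B\vee C)&=(A\vee B)\vee C\\
A\wedge B&=B\wedge A & A\vee B&=B\vee A\\
A\wedge\top&=A & A\vee\bot&=A\\
A\to(B\wedge C)&=(A\to B)\wedge(A\to C) & A\vee(B\wedge C)&=(A\vee B)\wedge(A\vee C)\\
A\to\top&=\top & A\vee\top&=\top\\
(A\wedge B)\to C&=A\to(B\to C) & (A\to B)\vee C&=A\to(B\vee C)\\
\top\to A&=A & \forall\kappa\top&=\top\\
A\to\forall\kappa B&=\forall\kappa(A\to B) & A\vee\forall\kappa B&=\forall\kappa(A\vee B)\\
\forall\kappa(A\wedge B)&=\forall\kappa A\wedge\forall\kappa B &
\forall\kappa\forall\kappa'A&=\forall\kappa'\forall\kappa A
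\end{align*}
\caption{Basic isomorphisms. No variable may enter or leave the scope of its
binder.}\label{tabisos}
\end{table}

We now use equations between formulas. They may be applied under connectives,
but not inside the arguments of an atom. Under $\forall\kappa$ the current
world is extended with $\kappa$, and formulas are still taken up to its
congruence. Besides Table~\ref{tabisos} we consider the scheme
\begin{equation}\tag{V}
\forall\Xi'A=\forall\Xi\,(A\theta)\qquad
\text{for $\theta$ a change of variables from $\Xi'$ to $\Xi$.}
\end{equation}

\begin{cor}[Type isomorphisms]\label{corisos}
In every language, two formulas are isomorphic if and only if they are equal
by Table~\ref{tabisos} and \textup{(V)}.
\end{cor}

\begin{proof}
The two sides of an equation of the table have the same arena, up to the
order of trees, binders and labels. The two sides of (V) have arena
isomorphic arenas, by means of $\theta$. Concatenation, merging, grafting and
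pushing a binder preserve arena isomorphism. So equal formulas are
isomorphic, by Theorem~\ref{thmisos}.

Conversely, the table proves $A=\form{\sem A}$ by induction on $A$. Indeed,
when a connective is applied to canonical formulas, we distribute it over the
conjunctions, move the binders to the front, and collect the premises in a
single conjunction. Next, arena isomorphic arenas have equal canonical
formulas, by induction on their depth. For two corresponding trees, (V) turns
$\forall\Xi'(\form{\Cc'}\to\bigvee\vec R')$ into
$\forall\Xi(\form{\Cc'\theta}\to\bigvee\vec R'\theta)$. We then use the
induction hypothesis, and the associativity and commutativity of $\vee$ and
$\wedge$. Theorem~\ref{thmisos} concludes.
\end{proof}

We now reduce (V) to three of its instances, each of which involves a single
variable or a single equation:
\begin{align}
((t=u)\guard A)&=A &&\text{if $t\equiv u$ in the current world},\tag{T1}\\
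\forall x\,((x=t)\guard A)&=A[t/x] &&\text{if $x$ is not free in $t$},\tag{T2}\\
\forall X'A&=\forall X\,A[\lambda\vec z.X\vec v/X'].\tag{A}
\end{align}
In (A), $\vec y$ and $\vec z$ are fresh variables for all the arguments of
$X$ and of $X'$ respectively, and $\vec y\mapsto\vec v$ must be a change of
variables from $\vec y$ to $\vec z$ over the current world. We say for short
that $\vec v$ is a change of variables. The schemes (T1) and (T2) correspond
to Tietze's transformations of presentations~\cite{Tie08}.

A list $\vec v$ is a \emph{hereditary permutation} of $\vec z$ if, after
reordering, each $v_j$ is $\lambda\vec w.z_j\vec r$ with $\vec r$ a
hereditary permutation of $\vec w$. By induction, it is a change of variables
over any world.

Let $\theta$ be a change of variables from $\Xi'$ to $\Xi$ over $\Gamma$,
with inverse $\theta'$. We give different names to the variables of $\Xi$ and
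$\Xi'$. Such a variable is called \emph{rigid} if it has a predicate sort. In
a free language, it is also called rigid if its sort is not $\iota$, or if
neither $\Xi$ nor $\Xi'$ contains an equation.

\begin{lem}[Rigid variables]\label{lemrigid}
There is a bijection $X'\mapsto X$ between the rigid variables of $\Xi'$ and
those of $\Xi$ such that $X'\theta\equiv\lambda\vec z.X\vec v$, where
$\vec v$ is a change of variables over $\Gamma,\Xi$. In a free language,
$\vec v$ can be taken to be a hereditary permutation of $\vec z$.
\end{lem}

\begin{proof}
We first show the following, for $X$ rigid in $\Xi$, $\vec y$ fresh, and $h$
a variable or a constant:
\begin{equation}\tag{$*$}
h\vec t\equiv X\vec y\quad\text{implies}\quad h=X\text{ and }\vec t\equiv\vec y.
\end{equation}
For a predicate sort this is Lemma~\ref{lemheads}. Otherwise the language is
free, and we claim that every expression congruent to $X\vec y$ is
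$\beta\eta$-equal to it. Consider a subexpression of sort $\iota$ of the
$\eta$-long form of $X\vec y$. Either it contains some $y_i$ or a bound
variable, or it is $X$ itself, and then $X$ occurs in no equation. So it is
not a member of an equation of the world. Hence, if one member of a
generating pair $(r[t/z],r[u/z])$ is $\beta\eta$-equal to $X\vec y$, then $z$
does not occur in the normal form of $r$. The claim follows. The same holds
for $\Xi'$.

Let $X'$ be rigid and let $h\vec v$ be the normal form of $(X'\theta)\vec z$.
Then $(h\theta')(\vec v\theta')\equiv X'\vec z$. By $(*)$, $h$ is a variable
of $\Xi$, since any other head would be fixed by $\theta'$. Suppose that $h$
is not rigid. Then $X'$ has an individual sort, the language is free, $h$ has
sort $\iota$, and an equation is present, so $\vec z$ is not empty. But
$h\theta'$ does not contain $\vec z$ and is $\beta\eta$-equal to $X'\vec z$,
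which is impossible. So $h$ is a rigid variable $X$.

Symmetrically $(X\theta')\vec y$ has a normal form $X''\vec u$. By $(*)$,
$X''=X'$ and $\vec u[\vec v\theta'/\vec y]\equiv\vec z$. By symmetry the
correspondence is a bijection, and $\vec v[\vec u\theta/\vec z]\equiv\vec y$.
Applying $\theta$ to the first of these two congruences gives
$(\vec u\theta)[\vec v/\vec y]\equiv\vec z$. So $\vec v$ is a change of
variables, with inverse $\vec u\theta$.

The telescopes $\vec y$ and $\vec z$ have no equations, and their sorts are
smaller than those of $X$ and $X'$. In a free language all their variables
are rigid, and the last assertion follows by induction on the size of sorts.
\end{proof}

\begin{thm}[Elementary equations]\label{thmelem}
The type isomorphisms are generated by Table~\ref{tabisos}, \textup{(T1)},
\textup{(T2)} and \textup{(A)} in each of the following cases.
\begin{enumerate}
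\item[(i)] The language is free. Then \textup{(A)} is only needed for
hereditary permutations, and \textup{(T1)}, \textup{(T2)} only if equality is
present.
\item[(ii)] The language has order at most two, with equality and any axioms.
\item[(iii)] All sorts are quantified and equality is available at all
individual sorts, with any axioms.
\end{enumerate}
\end{thm}

\begin{proof}
Call $\theta$ \emph{derivable} if its instances of (V) follow from these
equations. Derivable changes of variables compose. By
Corollary~\ref{corisos}, we have to show that every $\theta$ is derivable.

\emph{First step.} Suppose that $\theta$ fixes some variables common to $\Xi$
and $\Xi'$, and that all the other variables have their sorts in $\Eq$. We
move the common variables to the front and count them in $\Gamma$. We can
then write $\Xi=\vec x,E$ and $\Xi'=\vec x',E'$, where $E$ and $E'$ are lists
of equations. By (T2),
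\begin{align*}
\forall\Xi\,(A\theta)&=\forall(\vec x,E,\vec x',\ \vec x'=\vec x'\theta)\,A,\\
\forall\Xi'A&=\forall(\vec x',E',\vec x,\ \vec x=\vec x\theta')\,A.
\end{align*}
Since $\theta$ and $\theta'$ are inverse substitutions, the equations of each
of these two telescopes hold in the other one. We add them by (T1), and the
two formulas become the same up to the order of binders. So $\theta$ is
derivable.

\emph{Second step.} Let $\theta$ be arbitrary, with
$X'\theta\equiv\lambda\vec z.X\vec v$ as in Lemma~\ref{lemrigid}. In each of
the three cases, the variables which are not rigid have their sorts in $\Eq$.
Suppose that we have:
\begin{itemize}
\item a telescope $\Theta$ over $\Gamma$, whose variables $\vec g$ are fresh
and have their sorts in $\Eq$;
\item a substitution $\zeta$ from $\Gamma,\Theta$ to $\Gamma,\Xi$ which fixes
$\Gamma$;
\item for each rigid $X'$, a change of variables $\vec v^\circ$ over
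$\Gamma,\Theta$ with $\vec v^\circ\zeta\equiv\vec v$.
\end{itemize}
The inclusion $\theta_1$ of $\Xi'$ in $\Theta,\Xi',\vec g=\vec g\zeta\theta'$
is a change of variables, whose inverse sends $\vec g$ to
$\vec g\zeta\theta'$. It is derivable by the first step. Let $\theta_2$
replace each rigid $X'$ by $\lambda\vec z.X\vec v^\circ$. It is derivable by
(A), once these variables have been moved just after $\Theta$. Finally let
$\theta_3=\theta_2^{-1}\theta_1^{-1}\theta$. If $\vec u^\circ$ is the inverse
of $\vec v^\circ$, then
\[
X\theta_3\equiv\lambda\vec y.(X'\theta)(\vec u^\circ\zeta)
\equiv\lambda\vec y.X\,(\vec v^\circ[\vec u^\circ/\vec z]\zeta)\equiv X .
\]
So $\theta_3$ is derivable by the first step, and so is
$\theta=\theta_1\theta_2\theta_3$.

\emph{Third step.} We construct these data. In case (i), $\Theta$ is empty
and $\vec v^\circ=\vec v$ is a hereditary permutation. In the other two cases
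we may assume that the language is not free, so that the rigid variables are
the predicate variables.

In case (ii), normal expressions of sort $\iota$ contain no predicate
variables. This applies to the equations of $\Xi$, to $\vec v$ and to its
inverse. Substituting $\lambda\vec y.\bot$ for the predicate variables of
$\Xi$ shows that $\vec v$ is a change of variables over $\Gamma$ extended with
the rest of $\Xi$. We take for $\Theta$ a copy of that part of $\Xi$, and for
$\zeta$ the renaming.

In case (iii), the obstacle is that $\vec v$ may depend on the predicate
variables of $\Xi$. We remove this dependence with new variables, as is done
for stably tame polynomial automorphisms~\cite{Smi89}. In the $\eta$-long
form of $\vec v$, replace each maximal subexpression $t$ of individual sort
by $g\vec w$. Here $\vec w$ lists $\vec z$ and the variables bound above $t$,
$g$ is a new variable, and we put $g\zeta=\lambda\vec w.t$. Call the result
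$\vec v^\circ$. By repeated use of Lemmas~\ref{lemrigid} and~\ref{lemheads},
all the heads outside the replaced subexpressions are bound or belong to
$\vec z$. So $\vec v^\circ$ contains no variable of $\Xi$. We obtain
$\vec u^\circ$ in the same way from the inverse of $\vec v$.

The lists $\vec u^\circ[\vec v^\circ/\vec y]$ and $\vec z$ become congruent
under $\zeta$, and $\zeta$ only replaces variables of individual sorts. By
Lemma~\ref{lemheads} and induction, their $\eta$-long forms coincide outside
their maximal subexpressions of individual sort, and corresponding
subexpressions become congruent under $\zeta$. We abstract each such pair
over $\vec z$ and the variables bound above it, which gives an equation on
$\vec g$. We do the same for $\vec v^\circ[\vec u^\circ/\vec z]$ and
$\vec y$, and for every rigid $X'$. The telescope $\Theta$ consists of all the
new variables and of these finitely many equations. Then $\zeta$ is a
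substitution, and $\vec v^\circ$ and $\vec u^\circ$ are mutually inverse over
$\Gamma,\Theta$.
\end{proof}

Consider now second-order logic without equality or axioms. Laurent's
conjecture~\cite[Section~6]{Lau10} is that its isomorphisms are generated by
his first-order equations, the propositional second-order equations
of~\cite{dL08}, and $\forall x\forall XA=\forall X\forall xA$. With the
equations he lists for disjunction, this is the theory of
Table~\ref{tabisos}.

\begin{cor}[Second-order isomorphisms]\label{corconj}
The isomorphisms of second-order logic are generated by Table~\ref{tabisos}
and the scheme
\[
\forall XA=\forall X\,A[\lambda z_1\dots z_n.Xz_{f(1)}\dots z_{f(n)}/X],
\qquad f\text{ a permutation of }\{1,\dots,n\}.
\]
Table~\ref{tabisos} alone is complete if and only if all quantified
predicates have arity at most one.
\end{cor}

\begin{proof}
A hereditary permutation of variables of sort $\iota$ is a permutation, so
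the first assertion is Theorem~\ref{thmelem}(i). The scheme is trivial for
$n\leq1$. For $n=2$, the term
\[
\lambda a.\Lambda x.\Lambda y.\Lambda X.\,a\{x\}\{y\}\{\lambda z_1z_2.Xz_2z_1\}
\]
gives, in both directions, an isomorphism between the two formulas displayed
in the introduction. Their arenas have one root, labelled $Xxx$, and one son,
labelled $Xxy$ and $Xyx$ respectively. The labels of the root and of the son
have the same first argument in the first arena and not in the second. The
equations of the table only reorder trees, binders and labels, so they
preserve this property. For $n>2$ we pad the arguments with $x$.
\end{proof}

\begin{cor}[System F$_\omega$]
The $\beta\eta$-isomorphisms of Church style system F$_\omega$ with products
and unit are generated by the equations of Table~\ref{tabisos} which involve
neither $\vee$ nor $\bot$, and by \textup{(A)} for hereditary permutations.
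\end{cor}

\begin{proof}
These equations are $\beta\eta$-isomorphisms: the terms for the table are the
usual ones~\cite{DC95}, and those for (A) are as in the previous proof.
Conversely, an isomorphism of F$_\omega$ is one of our calculus, in the free
language without equality where $\Qu$ is the set of kinds. In the arena of a
type of F$_\omega$ each node has exactly one label. Hence the derivations
built in Corollary~\ref{corisos} and Theorem~\ref{thmelem}(i) never introduce
$\vee$ or $\bot$.
\end{proof}

\section{Extensions and additional comments}

With equality and axioms, isomorphism is undecidable already at first order.
Take the language and axioms of groups, and a finite presentation
$\langle\vec x\mid r_1,\dots,r_n\rangle$. By Theorem~\ref{thmisos}, the
formula $\forall\vec x\,((r_1=1)\guard\dots\guard(r_n=1)\guard\bot)$ is
isomorphic to $\bot$ if and only if its telescope admits a change of
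variables to the empty one, that is, if and only if the presented group is
trivial. No algorithm decides this, by the Adian--Rabin theorem~\cite{Rab58}.

Outside the three cases of Theorem~\ref{thmelem} we have only the general
scheme (V). For a first-order language with axioms and without equality, its
instances are the isomorphisms between finitely generated free extensions of
the algebra of the current world. Finding generators for them is a question
about the particular axioms.

Our composition is defined by interaction, but its associativity is proved
through the syntax. We have not looked for a direct combinatorial proof. We
have also worked only in Church style, where witnesses are part of proofs.
Curry style quantification has more isomorphisms, and it is not covered by
our results.

\appendix

\section{Some properties of the $\lambda\mu$-calculus}

\subsection{Termination}\label{appterm}

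We prove Proposition~\ref{propterm} by the reducibility method of Girard, in
its classical form~\cite{Par97,Kri11}. The \emph{erasure} of a term or stack
forgets its types and binders $\kappa$, and replaces every witness by a
symbol $\circ$. We consider all untyped terms and stacks of this grammar,
executed by the same rules. A stack is a \emph{pattern} if all its arguments
are $\lambda$-variables, and $\Pat$ is the set of patterns.

Let $\pole$ be the least set of untyped states which contains:
\begin{enumerate}
\item[(a)] every state which reduces to a state of $\pole$;
\item[(b)] every irreducible state whose term is not a $\lambda$-variable;
\item[(c)] every state $a\bowtie\pi$ such that each argument $N$ of $\pi$
either is a $\lambda$-variable or satisfies $N\bowtie\pi'\in\pole$ for all
$\pi'\in\Pat$.
\end{enumerate}
For a set $F$ of stacks, let $F^\pole$ be the set of terms $N$ such that
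$N\bowtie\pi\in\pole$ for all $\pi\in F$. By (c), $\Pat^\pole$ contains the
$\lambda$-variables. A \emph{candidate} is a set $F\supseteq\Pat$ of stacks
whose arguments all lie in $\Pat^\pole$. Then $F^\pole\subseteq\Pat^\pole$,
and $F^\pole$ contains the $\lambda$-variables by (c).

We interpret $o$ by the set of candidates, $\iota$ by a singleton, and
$\Rightarrow$ by the full function space. Non-logical constants get arbitrary
values. The constants $\top$ and $\bot$ denote $\Pat$. The other connectives
denote the union of $\Pat$ with the following sets:
\begin{align*}
F\to G&:\ \{N\cdot\pi\mid N\in F^\pole,\ \pi\in G\} &
F_1\wedge F_2&:\ \{i\cdot\pi\mid\pi\in F_i\}\\
F\vee G&:\ \{(\pi,\pi')\mid\pi\in F,\ \pi'\in G\} &
\forall f&:\ \{{\circ}\cdot\pi\mid\pi\in f(d)\text{ for some }d\}\\
(d=d')\guard F&:\ \{{\circ}\cdot\pi\mid\pi\in F\}
\end{align*}
These unions are candidates. Moreover, a pattern which starts with the
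constructor of a connective already lies in the corresponding displayed set.
Each formula $A$ thus has a value $\|A\|$ under each valuation of its
variables. Individual sorts denote singletons, so all axioms and equations
hold, and $\|A\|$ only depends on the class of $A$.

Fix a valuation, and an untyped substitution $\rho$ which sends each $a:A$
into $\|A\|^\pole$ and each $\alpha:A$ into $\|A\|$. We claim that, after
erasure, $M\rho\in\|A\|^\pole$ for $M:A$ and $\pi\rho\in\|A\|$ for
$\pi:A^\perp$. The proof is by induction on typing, for all valuations and
$\rho$. The cases of variables and of stacks follow from the definitions,
using for a witness $t$ that $\|A[t/x]\|$ is the value of $A$ with $x$ sent
to the value of $t$. Any other term $M\rho$, against a stack of $\|A\|$,
either is irreducible, and (b) applies, or makes one step. In the latter case
the stack has components in the sets displayed above, or is substituted for a
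$\mu$-variable, or is $\eps$. The new state is then in $\pole$ by the
induction hypothesis, with $\rho$ or the valuation extended accordingly and
with $\eps\in\|\bot\|$. We conclude by (a).

The identity is an admissible $\rho$, so every typed state has its erasure in
$\pole$. Next, $b\bowtie p$ is terminating for every hypothesis $b:B$ and
every $p\in\Oa(B)$. This is an induction on the size of $B$, because the
arguments of $p$ are hypotheses of smaller size.

We finish by induction on the definition of $\pole$, showing that a state of
a position is terminating if its erasure is in $\pole$. A typed state and its
erasure make the same steps, which settles (a). Case (b) is excluded by
Lemma~\ref{lemexec}. In case (c), let $N$ be an argument and $p$ a generic
attack on its type. If $N$ is a variable, we have just seen that $N\bowtie p$
is terminating. Otherwise the induction hypothesis applies, since $p$ erases
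to a pattern. \qed

\subsection{Soundness}\label{appsound}

We prove Proposition~\ref{propsound} by Howe's method~\cite{How96}. Let
$\rhd$ be the least relation on terms and stacks, in all contexts, such that:
\begin{itemize}
\item it relates each variable to itself and is compatible with every
constructor, the witnesses being the same on both sides;
\item if $M\rhd M'$, and $M'=M''$ or $M''=M'$ is an instance of a line of
Table~\ref{tabeq}, then $M\rhd M''$.
\end{itemize}
It is reflexive, and its transitive closure on terms is equality. Instances
of Table~\ref{tabeq} are stable under substitution. By induction, $M\rhd M'$
therefore implies $M\rho\rhd M'\rho'$, whenever $\rho$ and $\rho'$ agree on
the world and are related by $\rhd$ on $\lambda$- and $\mu$-variables.

If $L=L'$ is an instance of Table~\ref{tabeq} in a position and $\pi$ is a
stack for its type, then $L\bowtie\pi$ and $L'\bowtie\pi$ have a common
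reduct. In the left column, $\pi$ is $\eps$ and we need at most two steps on
each side. In the right column, $\pi$ starts with the constructor of the
connective concerned, and $L\bowtie\pi$ reduces to $M\bowtie\pi$. For
example,
\[
\lambda a.\mu\alpha.[a\cdot\alpha]M\bowtie N\cdot\pi'\succ
\mu\alpha.[N\cdot\alpha]M\bowtie\pi'\succ
[N\cdot\pi']M\bowtie\eps\succ M\bowtie N\cdot\pi'.
\]
The equation $\mu\alpha.[\alpha]M=M$ takes two steps with any stack, and for
$\top$ there is no stack.

We now show that, in a position, $M\rhd M'$ and $\pi\rhd\pi'$ imply that
$M\bowtie\pi$ and $M'\bowtie\pi'$ have the same outcome. We use induction on
the termination of $M\bowtie\pi$. By the previous paragraph, the final uses
of the second rule in the derivation of $M\rhd M'$ do not change the outcome
of $M'\bowtie\pi'$. So we may assume that this derivation ends with the first
rule. If $M$ is not a variable, the two states make the same kind of step, to
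related states, and the induction hypothesis applies. If $M=a$ then $M'=a$,
$\pi=w[\vec N]$ and $\pi'=w[\vec N']$ with $N_j\rhd N'_j$. By the induction
hypothesis, $N_j\bowtie p$ and $N'_j\bowtie p$ have the same outcome for
every $p$, so $\sem{N_j}=\sem{N'_j}$.

Taking $\pi=\pi'=p$, we find that $M\rhd M'$ implies $\sem M=\sem{M'}$. The
proposition follows by transitivity. \qed

\section{Categorical properties of games}\label{appcat}

\begin{prop}[Category of strategies]
Arenas and arbitrary strategies over $P$ form a category.
\end{prop}

\begin{proof}
Add a hypothesis $\omega:\bot$ to $P$. A finite strategy $\sigma$ over $P$
becomes a total finite strategy $\sigma^+$ over $P,\omega:\bot$ by answering
$(\omega,\eps)$ wherever it had no answer. For $\tau$ over $P,\omega:\bot$,
let $\tau^-$ be obtained by deleting these answers, so that
$(\sigma^+)^-=\sigma$. In the interactions which define a composite,
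environments send $\omega$ to itself and no other hypothesis to $\omega$. So
such an interaction reaches $\omega$ exactly when one of the strategies plays
it. Hence $(\tau_1\mathbin;\tau_2)^-=\tau_1^-\mathbin;\tau_2^-$. Identities
never play $\omega$. By Theorem~\ref{thmcomp} for $P,\omega:\bot$, finite
strategies therefore compose and satisfy the laws of a category.

Each view of a composite is produced by finitely many steps, so composition
commutes with directed unions. Every strategy is the directed union of its
finite substrategies, and the laws extend to all strategies.
\end{proof}

\end{document}
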